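\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate,times}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\wO}{\widetilde{\Omega}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Barrier Proof of Convergence Rates for Laplacian Learning\\ with Low Labeling Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

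\begin{document}
\maketitle

\begin{abstract}
Laplacian learning extends labels harmonically over a graph. Calder, Slep\v{c}ev and Thorpe proved that on a random geometric graph with length scale $\eps$ and labeling rate $\beta\gg\eps^2$ the method converges to a continuum Laplace equation, with uniform error $O(\eps\beta^{-1/2})$ up to a logarithmic factor. We give a short proof of their theorem that uses no random walks. The error estimate comes from one barrier, which is a smooth function with a spike at each label. An integration by parts shows that the barrier is a supersolution on average, and one application of Bernstein's inequality shows that it is a supersolution on the graph. This also removes the logarithmic factor. Mean-square convergence at smaller length scales follows from an elementary energy argument. The same lemmas recover their results for labels near the boundary and for the degenerate regime $\beta\ll\eps^2$.
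\end{abstract}

\section{Introduction}

In semi-supervised learning only a few of the data points carry labels, and the remaining points are used to decide how those labels should spread. Labels are usually the expensive part of a data set, so it is important to know how few of them an algorithm can tolerate.

In the Laplacian learning method of Zhu, Ghahramani and Lafferty \cite{zhu}, data points within a distance of order $\eps$ are joined by weighted edges, and the labels are extended to a function that is harmonic at every unlabeled vertex. With very few labels this function is almost constant, apart from spikes at the labeled vertices \cite{nadler,elalaoui,ST}. Proposed remedies include $p$-Laplacian regularization \cite{elalaoui,ST,calder} and reweighting of the graph near the labels \cite{SOZ,CS}.

Calder, Slep\v{c}ev and Thorpe \cite{CST} found the labeling rate at which the original method fails. Suppose that each point in a region $\wO$ is labeled with probability $\beta$. Under suitable lower bounds on $\eps$, the labels are lost in the limit if $\beta\ll\eps^2$, while for $\beta\gg\eps^2$ the learned function converges to the solution of a boundary value problem. Their proof of convergence has four stages. First, they expand the graph Laplacian near $\partial\Omega$ in local coordinates and compare the resulting correction terms. Second, they use Azuma's inequality and optional stopping to show that a random walk started well inside $\wO$ meets a label before it travels far. Third, they carry this estimate to the whole domain with barriers built on shrunken copies of $\wO$. Finally, they combine the random walk estimate with $\Gamma$-convergence to reach smaller length scales. We know of no other proof.

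In this paper we replace the first three stages by a single comparison argument. The idea is to \emph{put spikes into the barrier}. Let $\ell=\eps/\sqrt\beta$. The continuum solution has a corner along $\partial\wO$, and rounding it off at scale $\ell$ produces a Laplacian of size $1/\ell$ inside $\wO$. Now lower the rounded function by an amount $\lambda$ at every labeled vertex. At an unlabeled vertex in $\wO$ this raises the expected graph Laplacian by about $\lambda\beta/\eps^2=\lambda/\ell^2$, so spikes of depth $\lambda\sim\ell$ pay for the rounding. Their contribution to the variance is proportional to $\beta\lambda^2\sim\eps^2$, which is no more than that of a Lipschitz function. One concentration inequality and the maximum principle then give the error $O(\ell)$, with no logarithm. At smaller length scales we still argue by energy, but a one-line inequality takes the place of the random walk estimate.

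Several of our tools have earlier sources. The maximum principle has been combined with pointwise consistency in \cite{calder,GTM,SWO}, and the perturbation \eqref{eq:ftau} of the continuum solution is modeled on the barrier in \cite[Lemma 3.13]{CST}. Integration by parts against a primitive of the kernel is the basis of the point integral method of Li, Shi and Sun \cite{LSS,SS}. The closest precedent for our comparison argument is due to Shi, Wang and Osher \cite{SWO}. They absorb the error near the labeled region into the label term for a reweighted Laplacian on a closed manifold, assuming that the labels carry a fixed fraction of the edge weight there. In our setting this corresponds to $\beta\sim1$, where no rounding is needed. Lemma~\ref{lem:compact} is a version of the compactness and lower bound of Garc\'ia Trillos and Slep\v{c}ev \cite{GTS}. We prove it directly, using a partition into cells in the spirit of \cite{CCS} and the smoothing kernel of \cite{BIK,GGHS}. No result from any of these papers is assumed. Apart from basic facts about Sobolev spaces, we rely only on Bernstein's inequality and classical Schauder theory.

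Section~\ref{sec:main} contains the assumptions and the theorems. The well-posed case is proved in Section~\ref{sec:well} and the ill-posed case in Section~\ref{sec:ill}, and Section~\ref{sec:conc} concludes. The concentration inequalities are stated in Appendix~\ref{app}.

\section{Setting and Main Results}\label{sec:main}

We work under the assumptions of \cite{CST}.
\begin{enumerate}
\item[\bf (A1)] The set $\Omega\subset\R^d$, $d\ge2$, is a bounded connected open set with $C^3$ boundary and outer normal $\nu$. The points of $\Omega_n=\{x_1,\dots,x_n\}$ are independent samples from $\mu=\rho\dd x$, where $\rho\in C^2(\overline\Omega)$ is positive on $\overline\Omega$.
\item[\bf (A2)] The labels are the values of a function $g\in C^3(\overline\Omega)$.
\item[\bf (A3)] The kernel $\eta:[0,\infty)\to[0,\infty)$ is non-increasing and continuous at $0$, with $\eta\ge1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$.
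\end{enumerate}
For $z\in\R^d$ we write $\eta_\eps(z)=\eps^{-d}\eta(|z|/\eps)$, and we set $\sigma=\int_{\R^d}\eta(|z|)z_1^2\dd z$. Each sample point lying in a region $D$ receives its label independently with probability $\beta\in(0,1]$, and $\Gamma_n$ is the set of labeled points. There are two choices of $D$.
\begin{description}
\item[Model 1.] $D=\wO$, a fixed nonempty open set with $C^3$ boundary and $\wO\subset\subset\Omega$.
\item[Model 2.] $D=\{x\in\Omega:\dist(x,\partial\Omega)<\delta\}$, where $0<\delta\le\eps$.
\end{description}
The graph energies and the graph Laplacian are
\begin{align*}
\cE_n^{(p)}(f)&=\frac1{n^2\eps^p}\sum_{x,y\in\Omega_n}\eta_\eps(y-x)|f(x)-f(y)|^p,\qquad \cE_n=\cE_n^{(2)},\\
\cL_{n,\eps}f(x)&=\frac1{n\eps^2}\sum_{y\in\Omega_n}\eta_\eps(y-x)(f(x)-f(y)).
\end{align*}
Laplacian learning selects the minimizer $u_n$ of $\cE_n$ among functions equal to $g$ on $\Gamma_n$. Equivalently,
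\begin{equation}\label{eq:graph}
\cL_{n,\eps}u_n=0\ \text{ on }\Omega_n\setminus\Gamma_n,\qquad u_n=g\ \text{ on }\Gamma_n.
\end{equation}
If a component of the graph has no label, we put $u_n=0$ on it. Then $u_n$ is unique, and $|u_n|\le\|g\|_\infty$ because truncation does not increase the energy.

Throughout, $n\ge2$, and $C,c>0$ are constants that may vary between occurrences. They depend only on $\Omega,\wO,\rho,\eta,g$, and on $p$ where it appears. We write $a_n\ll b_n$ when $a_n/b_n\to0$.

\subsection{Well-posedness results}

The continuum problem for {\bf Model 1} is
\begin{equation}\label{eq:pde1}
\Div(\rho^2\nabla u)=0\ \text{ in }\Omega\setminus\overline{\wO},\qquad u=g\ \text{ on }\overline{\wO},\qquad \partial_\nu u=0\ \text{ on }\partial\Omega.
\end{equation}
Our main result is a new proof of \cite[Theorem 2.1]{CST}, in the following stronger form.

\begin{theorem}[{\bf Model 1, Well-posed}]\label{thm:1}
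Assume {\bf (A1-3)} and {\bf Model 1}. Let $u_n$ solve \eqref{eq:graph} and let $u$ solve \eqref{eq:pde1}.
\begin{enumerate}[(i)]
\item There are $C,c>0$ such that, whenever $\beta\ge\eps^2$ and $\eps\le\vt\le c$,
\begin{equation}\label{eq:rate1}
\max_{\Omega_n}|u_n-u|\le C\Big(\frac{\eps}{\sqrt\beta}+\vt\Big)
\end{equation}
with probability at least $1-2n\exp(-cn\eps^{d+2}\vt^2)$.
\item If $\eps=\eps_n\to0$ and $\beta=\beta_n$ satisfy $\beta_n\gg\eps_n^2$ and $n\beta_n\eps_n^d\gg\log n$, then almost surely
\[
\frac1n\sum_{x\in\Omega_n}|u_n(x)-u(x)|^2\to0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
In \cite{CST} the term $\eps/\sqrt\beta$ in \eqref{eq:rate1} is multiplied by $\log(\sqrt\beta/\eps)$, so \eqref{eq:rate1} implies their bound for $\beta\ge2\eps^2$. For $\eps^2\le\beta<2\eps^2$ their logarithm has to be read as a constant. That is how the proof of \cite[Theorem 3.11]{CST} treats it, and the literal bound fails at $\beta=\eps^2$ (see Remark~\ref{rem:endpoint}). The statement in \cite{CST} also takes $u\in C^3(\overline\Omega)$. We need no regularity of $u$ beyond what {\bf (A1-3)} provide, and in particular $\nabla u$ may jump across $\partial\wO$.
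\end{remark}

The continuum problem for {\bf Model 2} is
\begin{equation}\label{eq:pde2}
\Div(\rho^2\nabla u)=0\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega.
\end{equation}

\begin{theorem}[{\bf Model 2, Well-posed}]\label{thm:2}
Assume {\bf (A1-3)} and {\bf Model 2}. Let $u_n$ solve \eqref{eq:graph} and let $u$ solve \eqref{eq:pde2}. There are $C,c>0$ such that, whenever $\beta\delta\ge\eps^2$ and $\eps\le\vt\le c$,
\[
\max_{\Omega_n}|u_n-u|\le C\Big(\frac{\eps^2}{\beta\delta}+\vt\Big)
\]
with probability at least $1-2n\exp(-cn\eps^{d+2}\vt^2)$.
\end{theorem}

Since $\eps\le\vt$ and $\beta\delta\le\eps$, both terms are at most $\vt\eps/(\beta\delta)$. Hence Theorem~\ref{thm:2} contains \cite[Theorem 2.4]{CST}.

\subsection{Ill-posedness results}

The next theorem is not needed for the results above. We include it because it follows quickly from the same lemmas.

\begin{theorem}[{\bf Models 1 and 2, Ill-posed}]\label{thm:3}
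Assume {\bf (A1-3)} and either model. Let $p>1$, and let $u_n$ minimize $\cE_n^{(p)}$ subject to $u_n=g$ on $\Gamma_n$, with $u_n=0$ on components without labels. Suppose that $\eps_n\to0$ and
\[
\beta_n\mu(D)\ll\eps_n^p,\qquad n\eps_n^p\gg\log n,\qquad n\eps_n^d\gg\log n .
\]
Then almost surely there is a bounded sequence of numbers $c_n$ with $\frac1n\sum_{x\in\Omega_n}|u_n(x)-c_n|^p\to0$.
\end{theorem}

In particular, $\{u_n\}$ is precompact in the $TL^p$ topology of \cite{GTS} and all its limit points are constant. As $\mu(D)\le C\delta$ in {\bf Model 2}, this recovers \cite[Theorems 2.9 and 2.12]{CST}.

\section{The Well-Posed Case}\label{sec:well}

Section~\ref{sec:pointwise} estimates the averaged graph Laplacian. Section~\ref{sec:graph} proves a comparison lemma, used for the error estimates, and a compactness lemma, used for Theorem~\ref{thm:1}(ii). The theorems are deduced in Section~\ref{sec:proofs}.

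\subsection{Pointwise estimates for the nonlocal Laplacian}\label{sec:pointwise}

Extend $\rho$ and $g$ to compactly supported functions of the same smoothness on $\R^d$. Define
\[
\cL_\eps f(x)=\frac1{\eps^2}\int_\Omega\eta_\eps(y-x)(f(x)-f(y))\rho(y)\dd y,\qquad m(x)=\int_D\eta_\eps(y-x)\rho(y)\dd y,
\]
and $\cA f=-\rho\Delta f-2\nabla\rho\cdot\nabla f$, so that $\cA f=-\rho^{-1}\Div(\rho^2\nabla f)$ in $\Omega$. Let
\[
K(z)=\int_{|z|}^\infty s\,\eta(s)\dd s,\qquad K_\eps(z)=\eps^{-d}K(z/\eps).
\]
The function $K$ is Lipschitz, vanishes outside $B(0,2)$, and is at least $3/8$ on $B(0,1/2)$. Moreover
\begin{equation}\label{eq:K}
\nabla K_\eps(z)=-\eps^{-2}\eta_\eps(z)\,z\ \text{ a.e.},\qquad 0\le K_\eps\le2\eta_\eps,\qquad \int_{\R^d}K_\eps=\sigma .
\end{equation}
The second property holds because $\eta$ is non-increasing, and the third because $\int K=-\int z_1\partial_1K$.

\begin{lemma}\label{lem:parts}
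Let $f\in C^2(\R^d)$ and $x\in\Omega$, and write $y_t=x+t(y-x)$. Then
\begin{equation}\label{eq:parts}
\cL_\eps f(x)=\int_{\partial\Omega}K_\eps(y-x)\rho(y)\big[\partial_\nu f(y)+R_1(y)\big]\dd S
+\int_\Omega K_\eps(y-x)\Big[\int_0^1t\,\cA f(y_t)\dd t+R_2(y)\Big]\dd y,
\end{equation}
where $|R_1|,|R_2|\le C\eps\|f\|_{C^2(\R^d)}$.
\end{lemma}

\begin{proof}
Put $G(y)=\int_0^1\nabla f(y_t)\dd t$, so that $f(y)-f(x)=(y-x)\cdot G(y)$. By \eqref{eq:K} and the divergence theorem,
\[
\cL_\eps f(x)=\int_\Omega\nabla K_\eps(y-x)\cdot G\,\rho\dd y=\int_{\partial\Omega}K_\eps(y-x)\,\rho\,G\cdot\nu\dd S-\int_\Omega K_\eps(y-x)\Div(\rho G)\dd y .
\]
Only $|y-x|\le2\eps$ contributes. There, up to errors $O(\eps\|f\|_{C^2})$, we may replace $G(y)$ by $\nabla f(y)$, and we may replace
\[
-\Div(\rho G)(y)=-\rho(y)\int_0^1t\,\Delta f(y_t)\dd t-\nabla\rho(y)\cdot G(y)
\]
by $\int_0^1t\,\cA f(y_t)\dd t$, since $\int_0^12t\dd t=1$.
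\end{proof}

We apply the lemma to a perturbation of $u$. Let $U=\Omega\setminus\overline{\wO}$ in {\bf Model 1} and $U=\Omega$ in {\bf Model 2}. For $\tau\in[0,1]$ consider the problem
\begin{equation}\label{eq:ftau}
\cA f_\tau=\tau\ \text{ in }U,\qquad
\begin{cases}
f_\tau=g\text{ on }\partial\wO,\quad \partial_\nu f_\tau=\tau\text{ on }\partial\Omega&\text{in {\bf Model 1}},\\
f_\tau=g\text{ on }\partial\Omega&\text{in {\bf Model 2}}.
\end{cases}
\end{equation}
The Dirichlet and Neumann parts of $\partial U$ are disjoint compact $C^3$ hypersurfaces, and every component of $U$ touches the Dirichlet part. The coefficients of $\cA$ are $C^1$. By Schauder theory \cite[Chapter 6]{GT}, problem \eqref{eq:ftau} therefore has a unique solution in $C^{2,1/2}(\overline U)$. By linearity $f_\tau=f_0+\tau\varphi$ for a fixed function $\varphi$, and $f_0=u$ on $U$. Extending $f_0$ and $\varphi$ to $\R^d$ \cite[Lemma 6.37]{GT}, we obtain
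\begin{equation}\label{eq:schauder}
\|f_\tau\|_{C^{2,1/2}(\R^d)}\le C,\qquad |f_\tau-u|\le C\tau\ \text{ on }\overline U .
\end{equation}
In particular, $u$ is Lipschitz on $\overline\Omega$ in both models.

\begin{lemma}\label{lem:super}
There are $C_1\ge1$ and $c_0\in(0,1)$ such that, if $C_1\eps\le\tau\le1$ and $x\in\Omega\cap\overline U$, then
\[
\cL_\eps f_\tau(x)\ge
\begin{cases}
c_0\tau-C\,m(x)&\text{in {\bf Model 1}},\\
c_0\tau-C\,m(x)/\delta&\text{in {\bf Model 2}}.
\end{cases}
\]
\end{lemma}

\begin{proof}
We take $C_1$ large, so that $\eps$ is small. Let $y\in U$ with $|y-x|\le2\eps$. The segment $[x,y]$ stays within $C\eps^2$ of $U$, because the signed distance to $\partial U$ is $C^2$ near $\partial U$ and is nonpositive at both endpoints. Since $\cA f_\tau$ is $\frac12$-H\"older and equals $\tau$ on $U$, we get $\cA f_\tau(y_t)\ge\tau-C\eps$. So the second bracket in \eqref{eq:parts} is at least $\tau/2-C\eps\ge\tau/4$ for $y\in U$, and it is at least $-C$ for all $y$. As $|\Omega\cap B(x,\eps/2)|\ge c\eps^d$, the volume integral in \eqref{eq:parts} is at least
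\[
c_0\tau-C\int_{\Omega\setminus U}K_\eps(y-x)\dd y .
\]

In {\bf Model 1} the last integral is at most $Cm(x)$ by \eqref{eq:K}. The boundary integral in \eqref{eq:parts} is nonnegative, since its bracket is at least $\tau-C\eps\ge0$.

In {\bf Model 2} the set $\Omega\setminus U$ is empty, and the boundary integral is at least $-C\int_{\partial\Omega}k\dd S$, where $k=K_\eps(\cdot-x)$. The fundamental theorem of calculus along the inward normals, followed by \eqref{eq:K} and $\delta\le\eps$, gives
\[
\int_{\partial\Omega}k\dd S\le C\int_D\Big(\frac k\delta+|\nabla k|\Big)\dd y\le\frac C\delta\,m(x).\qedhere
\]
\end{proof}

\subsection{Estimates on random graphs}\label{sec:graph}

The following lemma is the only probabilistic step in the proofs of the error estimates.

\begin{lemma}[Barrier with spikes]\label{lem:barrier}
Let $\eps,\theta\in(0,1]$ and $0<\lambda\le M$. Let $v:\Omega\to\R$ be $M$-Lipschitz and satisfy
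\begin{equation}\label{eq:hyp}
\cL_\eps v(x)\ge\theta-\frac{\lambda\beta}{2\eps^2}\,m(x)\qquad\text{for all }x\in\Omega .
\end{equation}
Then, with probability at least $1-n\exp(-cn\eps^{d+2}\theta^2)$, where $c$ also depends on $M$,
\[
u_n\le v+\lambda+\sup_D(g-v)\qquad\text{on }\Omega_n .
\]
\end{lemma}

\begin{proof}
The barrier is
\[
\psi=v-\lambda\one_{\Gamma_n}.
\]
Condition on $x_i=x$ and on $x_i$ being unlabeled. Then $n\cL_{n,\eps}\psi(x)=\sum_{j\ne i}Y_j$, where the variables
\[
Y_j=\eps^{-2}\eta_\eps(x_j-x)\big(v(x)-v(x_j)+\lambda\one_{\Gamma_n}(x_j)\big)
\]
are independent and identically distributed. Put $b=\lambda\beta\eps^{-2}m(x)$. By \eqref{eq:hyp}, their mean is
\[
a=\cL_\eps v(x)+b\ge\theta+b/2 .
\]
Using $\eta_\eps\le C\eps^{-d}$, and $|v(x)-v(x_j)|\le2M\eps$ whenever $Y_j\neq0$, we find
\[
|Y_j|\le C\eps^{-d-2},\qquad \E Y_j^2\le C\eps^{-d-4}\big(\eps^2+\lambda^2\beta m(x)\big)=C\eps^{-d-2}(1+\lambda b)\le C\eps^{-d-2}(1+a).
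\]
Bernstein's inequality \eqref{eq:bernstein} gives
\[
\Prob\Big(\sum_{j\neq i}Y_j\le0\Big)\le\exp\Big(-cn\eps^{d+2}\frac{a^2}{1+a}\Big)\le\exp(-cn\eps^{d+2}\theta^2/2).
\]
By a union bound over $i$, with the stated probability $\cL_{n,\eps}(u_n-\psi)=-\cL_{n,\eps}\psi<0$ at every unlabeled vertex. The graph Laplacian of a function is nonnegative at a maximum point. So $u_n-\psi$ attains its maximum at a label, where it equals $g-v+\lambda$. Since $\psi\le v$, the lemma follows.
\end{proof}

The rest of this subsection is not used for the error estimates. Suppose that $\eps=\eps_n\to0$, and that $h=h_n\ll\eps$ satisfies $nh^d\gg\log n$. Tile $\R^d$ by cubes of side $h$, and let $\Omega^h$ be the union of the cubes contained in $\Omega$. There are $O(n)$ such cubes. By \eqref{eq:binomial} and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:count}
\#(\Omega_n\cap Q)=(1+o(1))\,n\mu(Q)\qquad\text{uniformly over the cubes }Q\subset\Omega .
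\end{equation}
Every point of $\Omega$ is within $Ch$ of such a cube, so the graph is connected for large $n$. Divide each $Q\subset\Omega$ into pieces of equal $\mu$-measure, one for each sample point in $Q$. Let $T=T_n:\Omega^h\to\Omega_n$ send each piece to its point. Then $|Tx-x|\le\sqrt d\,h$, and each piece has measure $(1+o(1))/n$. Since $\mu(\Omega^h)\to1$, the range of $T$ omits only $o(n)$ sample points. We set $f\circ T=0$ outside $\Omega^h$. For uniformly bounded $f_n:\Omega_n\to\R$ and $w\in C(\overline\Omega)$, these properties give
\begin{equation}\label{eq:sum}
\frac1n\sum_{x\in\Omega_n}|f_n(x)-w(x)|^p=\int_\Omega|f_n\circ T-w|^p\dd\mu+o(1).
\end{equation}
Write $\cE(w)=\sigma\int_\Omega|\nabla w|^2\rho^2\dd x$ for the continuum energy.

\begin{lemma}[Compactness]\label{lem:compact}
Suppose that \eqref{eq:count} holds, that $f_n:\Omega_n\to\R$ are uniformly bounded, and that $\Lambda=\limsup_n\cE_n(f_n)<\infty$. Then every subsequence of $f_n\circ T$ has a further subsequence converging in $L^2(\Omega)$ to some $w\in H^1(\Omega)$ with $\cE(w)\le\Lambda$.
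\end{lemma}

\begin{proof}
Let $\hat\eta(t)=\eta(t+2\sqrt d\,h/\eps)$, and define $\hat\eta_\eps,\hat K_\eps,\hat\sigma$ from $\hat\eta$ as before. They satisfy \eqref{eq:K}, and $\hat\sigma\to\sigma$ by dominated convergence. The shift ensures that $\hat\eta_\eps(y-x)\le\eta_\eps(Ty-Tx)$ for $x,y\in\Omega^h$. Put $F=f_n\circ T$ and
\[
I(x)=\eps^{-2}\int\hat\eta_\eps(y-x)|F(y)-F(x)|^2\dd y .
\]
Fix $\Omega'\subset\subset\Omega$. For large $n$ its $2\eps$-neighborhood lies in $\Omega^h$. Summing over pairs of pieces and using the uniform continuity of $\rho$, we get
\begin{equation}\label{eq:I}
\int_{\Omega'}I\rho^2\dd x\le(1+o(1))\,\cE_n(f_n).
\end{equation}
Let $W=\hat\sigma^{-1}\hat K_\eps*F$. By \eqref{eq:K} and $\int\hat\eta_\eps(z)z\dd z=0$, for $x\in\Omega'$ we have
\begin{equation}\label{eq:W}
\begin{aligned}
\nabla W(x)&=\frac1{\hat\sigma\eps^2}\int\hat\eta_\eps(y-x)\,(y-x)\,(F(y)-F(x))\dd y,\\
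W(x)-F(x)&=\frac1{\hat\sigma}\int\hat K_\eps(y-x)(F(y)-F(x))\dd y .
\end{aligned}
\end{equation}
Since $\int\hat\eta_\eps(z)(\xi\cdot z)^2\dd z=\hat\sigma\eps^2$ for every unit vector $\xi$, the Cauchy--Schwarz inequality yields
\[
\hat\sigma|\nabla W|^2\le I\qquad\text{and}\qquad\hat\sigma|W-F|^2\le2\eps^2I\qquad\text{in }\Omega'.
\]
Thus $W$ is bounded in $H^1(\Omega')$ and $W-F\to0$ in $L^2(\Omega')$. By Rellich's theorem and a diagonal argument, along a subsequence $W\to w$ weakly in $H^1_{\rm loc}(\Omega)$ and strongly in $L^2_{\rm loc}(\Omega)$. As $F$ is uniformly bounded, $F\to w$ in $L^2(\Omega)$. Weak lower semicontinuity and \eqref{eq:I} give $\sigma\int_{\Omega'}|\nabla w|^2\rho^2\le\Lambda$ for every $\Omega'$, and so $\cE(w)\le\Lambda$.
\end{proof}

\subsection{Proofs of well-posedness results}\label{sec:proofs}

For the two error estimates we take $\tau=C_1\vt$, with $c$ so small that $\tau\le1$. It suffices to bound $u_n-u$ from above, since the lower bound follows on replacing $g$ by $-g$.

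\begin{proof}[Proof of Theorem~\ref{thm:1}(i)]
Let $\ell=\eps/\sqrt\beta\in[\eps,1]$. Choose a smooth $\chi:\R^d\to[0,1]$ that equals $1$ within distance $2\ell$ of $\R^d\setminus\wO$, vanishes beyond distance $4\ell$, and satisfies $|\nabla^k\chi|\le C\ell^{-k}$ for $k=1,2$. Set
\[
v=g+\chi\,(f_\tau-g).
\]
Because $f_\tau=g$ on $\partial\wO$, we have $|f_\tau-g|\le C\ell$ on the part of $\wO$ where $\chi\ne0$. Together with \eqref{eq:schauder} this gives
\[
|\nabla v|\le C,\qquad\|v\|_{C^2(\R^d)}\le C/\ell,\qquad|v-u|\le C(\ell+\vt)\ \text{ in }\Omega .
\]
We claim that, for some constant $C_2$,
\begin{equation}\label{eq:claim}
\cL_\eps v(x)\ge c_0\tau-C_2\,m(x)/\ell\qquad\text{for all }x\in\Omega .
\end{equation}
If $x\notin\wO$, then $v=f_\tau$ on $B(x,2\eps)$, and \eqref{eq:claim} follows from Lemma~\ref{lem:super}. If $x\in\wO$, then $B(x,2\eps)\subset\Omega$ because $\eps$ is small. So \eqref{eq:parts} has no boundary term and gives $|\cL_\eps v(x)|\le C/\ell$. Also $m(x)\ge c$, since $|\wO\cap B(x,\eps)|\ge c\eps^d$. This proves \eqref{eq:claim} in the second case.

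As $\beta/\eps^2=\ell^{-2}$, inequality \eqref{eq:claim} is exactly \eqref{eq:hyp} with $\lambda=2C_2\ell$ and $\theta=c_0\tau$. Recall that $u=g$ on $\wO$. Lemma~\ref{lem:barrier} now shows that
\[
u_n\le v+\lambda+\sup_{\wO}(u-v)\le u+C(\ell+\vt)
\]
with probability at least $1-n\exp(-cn\eps^{d+2}\vt^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By Lemma~\ref{lem:super}, the function $v=f_\tau$ satisfies \eqref{eq:hyp} with $\theta=c_0\tau$ and $\lambda=C\eps^2/(\beta\delta)\le C$. On $D$ we have $|g-f_\tau|\le C\delta\le C\vt$. Lemma~\ref{lem:barrier} and \eqref{eq:schauder} give $u_n\le u+\lambda+C\vt$ with the required probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}(ii)]
Choose $h\ll\eps$ with $n\beta h^d\gg\log n$. Almost surely \eqref{eq:count} holds. For the same reason, for large $n$ every cube $Q\subset\wO$ contains at least $\frac12n\beta\mu(Q)$ labels.

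1. We first bound the energy. Up to the factor $(n-1)/n$, the quantity $\cE_n(u)$ is a $U$-statistic with kernel $H(x,y)=\eps^{-2}\eta_\eps(y-x)|u(x)-u(y)|^2$. Since $u$ is Lipschitz, $0\le H\le C\eps^{-d}$, and the substitution $y=x+\eps z$ with dominated convergence gives $\E H\to\cE(u)$. Hence $\E H^2\le C\eps^{-d}$. By \eqref{eq:bernstein}, for fixed $t\in(0,1]$,
\[
\Prob\big(\cE_n(u)\ge\E H+t\big)\le\exp(-cn\eps^dt^2),
\]
which is summable in $n$. Because $u=g$ on $\Gamma_n$, minimality gives $\cE_n(u_n)\le\cE_n(u)$. So almost surely
\[
\limsup_n\cE_n(u_n)\le\limsup_n\cE_n(u)\le\cE(u).
\]

2. Next we use the labels. Let $S_n$ be the set of $x\in\Omega_n$ with $B(x,\eps)\subset\wO$. Each such ball contains at least $cn\beta\eps^d$ labels, so $\sum_{y\in\Gamma_n}\eta_\eps(y-x)\ge cn\beta$ for $x\in S_n$. The error $e_n=u_n-u$ vanishes on $\Gamma_n$. Keeping only the edges from $S_n$ to $\Gamma_n$ in its energy, we obtain
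\begin{equation}\label{eq:labels}
\frac1n\sum_{x\in S_n}e_n(x)^2\le\frac{C\eps^2}{\beta}\,\cE_n(e_n)\le\frac{4C\eps^2}\beta\,\cE_n(u)\to0 .
\end{equation}

3. By Lemma~\ref{lem:compact}, every subsequence of $u_n\circ T$ has a further subsequence converging in $L^2(\Omega)$ to some $w\in H^1(\Omega)$ with $\cE(w)\le\cE(u)$. By \eqref{eq:labels}, $w=u$ in $\wO$. Testing \eqref{eq:pde1} with $w-u$ gives $\int_\Omega\rho^2\nabla u\cdot\nabla(w-u)=0$, and therefore
\[
\cE(w-u)=\cE(w)-\cE(u)\le0 .
\]
Since $\Omega$ is connected, $w-u$ is constant, and so $w=u$. Thus the whole sequence $u_n\circ T$ converges to $u$, and \eqref{eq:sum} completes the proof.
\end{proof}

\section{The Ill-Posed Case}\label{sec:ill}

As in \cite{ST,CST}, the point is that spikes cost little energy. It is enough to test with the single function $g\one_{\Gamma_n}$.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Choose $h\ll\eps$ with $nh^d\gg\log n$. By \eqref{eq:binomial} and the Borel--Cantelli lemma, almost surely for large $n$ every cube contains at most $Cnh^d$ sample points, and $\#\Gamma_n\le2n\beta\mu(D)+8\log n$. The first bound gives $\sum_{y\in\Omega_n}\eta_\eps(y-x)\le Cn$ for all $x$. Hence, with $C$ independent of $g$,
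\begin{equation}\label{eq:spike}
\cE_n^{(p)}(u_n)\le\cE_n^{(p)}(g\one_{\Gamma_n})\le C\|g\|_\infty^p\Big(\frac{\beta\mu(D)}{\eps^p}+\frac{\log n}{n\eps^p}\Big),
\end{equation}
and the right side tends to zero. Define $F$ and $W$ from $f_n=u_n$ as in Lemma~\ref{lem:compact}. Applying Jensen's inequality to \eqref{eq:W} and summing over pieces as in \eqref{eq:I}, we get
\[
\int_{\Omega'}\big(|\nabla W|^p+\eps^{-p}|W-F|^p\big)\dd x\le C\cE_n^{(p)}(u_n)\to0\qquad\text{for every }\Omega'\subset\subset\Omega .
\]
Let $c_n$ be the mean of $W$ over a fixed ball $B\subset\subset\Omega$. By Poincar\'e's inequality, $F-c_n\to0$ in $L^p(\Omega')$ for every smooth connected $\Omega'$ with $B\subset\Omega'\subset\subset\Omega$. These sets exhaust $\Omega$ and $|F|,|c_n|\le\|g\|_\infty$, so the convergence holds in $L^p(\Omega)$. Now apply \eqref{eq:sum} with $f_n=u_n-c_n$ and $w=0$.
\end{proof}

\begin{remark}\label{rem:endpoint}
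We can now justify the claim in Remark~\ref{rem:compare} that the error need not be $O(\vt)$ when $\beta=\eps^2$. Take $g\in C_c^\infty(\wO)$ with $\|g\|_\infty=1$, so that $u=g$. Let $\eps\to0$ with $n\eps^{d+4}\gg\log n$, and let $\vt=2\eps$. An error bound $C\vt$ with probability $1-Cn\exp(-cn\eps^{d+2}\vt^2)$ would give $\max_{\Omega_n}|u_n-g|\to0$ almost surely. Lemma~\ref{lem:compact} and \eqref{eq:spike} with $p=2$ would then bound $\cE(g)$ by a constant independent of $g$. This is false for rapidly oscillating $g$.
\end{remark}

\section{Conclusions}\label{sec:conc}

The threshold $\beta\sim\eps^2$ enters each of the proofs for {\bf Model 1} through one quantity, the strength $\beta/\eps^2$ with which the labels act on their neighbors. It appears pointwise in \eqref{eq:hyp}, and in terms of energy in \eqref{eq:labels} and \eqref{eq:spike}. We have not addressed two questions raised in \cite{CST}: well-posedness when $\eps^2\ll\beta\lesssim\log n/(n\eps^d)$, and well-posedness for $p\ne2$.

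\appendix
\section{Concentration Inequalities}\label{app}

Let $Y_1,\dots,Y_N$ be independent and identically distributed, with mean $a$, $|Y_j|\le B$ and $\E Y_j^2\le V$. Let $\overline Y$ be their average. Bernstein's inequality \cite[Chapter 2]{BLM} states that, for $t>0$ and either sign,
\begin{equation}\label{eq:bernstein}
\Prob\big(\pm(\overline Y-a)\ge t\big)\le\exp\Big(-\frac{Nt^2}{2V+4Bt/3}\Big).
\end{equation}
The same bound holds, with $N=\lfloor n/2\rfloor$, for the $U$-statistic $\overline Y=\frac1{n(n-1)}\sum_{i\ne j}H(x_i,x_j)$ of a symmetric kernel with $\E H=a$, $|H|\le B$ and $\E H^2\le V$; see \cite[Section 5]{hoeffding} or \cite[Section 5.6.1]{serfling}. For a binomial variable $X$ with mean $s$, inequality \eqref{eq:bernstein} gives, for $0<t\le1$ and $r>0$,
\begin{equation}\label{eq:binomial}
\Prob(|X-s|\ge ts)\le2e^{-t^2s/4},\qquad\Prob(X\ge2s+r)\le e^{-r/4}.
\end{equation}

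\end{document}
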